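\documentclass[12pt]{amsart}
\usepackage{amssymb,mathtools,mathrsfs}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{question}{Question}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\ep}{\epsilon}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title[The Sharp Interface Limit without Smooth Waves]{The Sharp Interface Limit in Periodic Media without Smooth Pulsating Standing Waves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the sharp interface limit of the Allen--Cahn equation in smooth periodic media, assuming neither laminarity nor smoothness of the pulsating standing waves. In every dimension, we prove that interfaces cannot move faster than the Einstein relation predicts. In particular, if the waves are discontinuous in every direction, then the limiting interface does not move. In the plane, we prove the matching lower bound in the directions where the wave is bi-Lipschitz. This identifies the limit, for all initial data and all times, as a curvature flow with a bounded measurable coefficient, provided the remaining directions in which motion is predicted form a null set. In an arbitrary planar medium, the error is bounded in terms of the size of that set.
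\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper concerns the behavior as $\ep\to0^+$ of the solutions of
\begin{equation}\label{E:main}
u^\ep_t-\dv(a(\ep^{-1}x)Du^\ep)+\ep^{-2}W'(u^\ep)=0\ \text{ in }\R^d\times(0,\infty),\qquad u^\ep(\cdot,0)=u_0 .
\end{equation}
Here $a$ is a periodic matrix field and $W$ is a double well potential, so the period of the medium is comparable to the width of the transition layer. Up to a time change, \eqref{E:main} is the $L^2$ gradient flow of
\[
\cF_\ep(u;O)=\int_O\Big(\frac\ep2\,a(\ep^{-1}x)Du\cdot Du+\ep^{-1}W(u)\Big)dx .
\]
By a theorem of Ansini, Braides, and Chiad\`o Piat \cite{ABC}, $\cF_\ep$ $\Gamma$-converges to an anisotropic perimeter, whose integrand $\sigma$ is the \emph{surface tension}. Following Spohn \cite{Sp}, one expects the interface between the phases $\{u^\ep\approx\pm1\}$ to obey the \emph{Einstein relation}
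\begin{equation}\label{E:einstein}
M(e)\times(\text{normal velocity})=\sigma\text{-mean curvature},
\end{equation}
where $e$ is the normal vector. The coefficient $M$ acts as a friction. As in \cite{M1}, we call it the \emph{mobility}.

\subsection{Motivation}
Barles and Souganidis \cite{BS} derived a curvature flow from \eqref{E:main} under the hypothesis that each direction $e$ carries a smooth \emph{pulsating standing wave} $U_e(s,x)$ depending smoothly on $e$. In that case $M(e)=\|\partial_sU_e\|_{L^2}^2$. Morfe \cite{M1} showed that such waves always exist as minimizers of a degenerate Lagrangian, and he verified \eqref{E:einstein} for graphs crossing the layers of a laminar medium. He also showed that the waves can be discontinuous, which makes $M$ infinite, and argued that this should be typical. The expansions used in \cite{BS,M1} are then unavailable. This leaves two basic questions.

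\begin{question}
What happens to the interface when the waves are discontinuous? More generally, what do $\sigma$ and $M$ say about the dynamics in an arbitrary medium?
\end{question}

\begin{question}
Can \eqref{E:main} homogenize when good and bad directions are interlaced, so that the coefficient in \eqref{E:einstein} is merely measurable?
\end{question}

Interlacing is what Aubry--Mather and KAM theory lead one to expect in non-laminar media (cf.\ \cite{Mo}). A closed interface cannot avoid it, because its normal takes every value.

\subsection{Overview of the Results}
Precise statements are in Section \ref{S:results}. Our answer to the first question holds in all dimensions and for all smooth media:

\smallskip
\emph{A set that shrinks faster than \eqref{E:einstein} requires remains inside the phase in which it starts. If no direction has a continuous wave, the interface is frozen.}
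\smallskip

The proof does not use waves as barriers. We treat time as an extra space variable and apply the $\Gamma$-convergence theorem in $\R^{d+1}$ to a monotone solution. The mobility appears as a second derivative of the $(d+1)$-dimensional surface tension, and a calibration converts the energy inequality into an inclusion of sets.

In the plane, \eqref{E:einstein} says that the velocity is $A(e)$ times the curvature, where $A=(\sigma+\sigma'')/M$ is bounded and measurable. Let $\mathcal X$ be the set of directions where $A>0$ but the wave is not locally bi-Lipschitz in $s$. Our answer to the second question is:

\smallskip
\emph{If $d=2$ and $\mathcal X$ is null, then \eqref{E:main} converges to the flow with coefficient $A$, for all initial data and through singularities. In general, the error is controlled by $(\int_{\mathcal X}A)^{1/2}$.}
\smallskip

No regularity in $e$ is assumed, and the directions with $M=\infty$ may be dense. Without second derivatives of the waves, we must show that a curved interface is not trapped by the small scale structure of the medium. We do so on the scale of $N\approx\ep^{-1/3}$ periods. On this scale a plane-like minimizer passes within $1/N$ of its own lattice translates, and the interface moves a distance of order $1/N$ in the diffusive time $N^2$. A Taylor expansion would justify linearizing only for displacements of order $N^{-2}$. The key observation is that minimality subordinates the cubic term of the energy to the quadratic and quartic terms. This enlarges the linear regime to exactly the size required.

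The results fall short of a complete solution in two respects. We do not prove that $\mathcal X$ is null for every medium, and for $d\ge3$ we obtain no lower bound on the speed.

\subsection{Related literature}
Besides \cite{BS,M1}, the closest work is that of Feldman and Morfe \cite{FM}. In every dimension, they find media whose plane-like minimizers have gaps in all directions, and they show that pieces of each phase are then left behind. They leave open whether the bulk of the front can still move. They prove pinning of the whole front for an open set of planar media by building stationary barriers. Corollary \ref{C:frozen} shows, for \eqref{E:main} with smooth coefficients, that the gaps alone freeze the front in any dimension. Periodic mobilities with a homogeneous energy are treated in \cite{M2}, and related level set equations in \cite{M3}.

Several of our tools have antecedents. Lower bounds on the dissipation are central to the scheme of Sandier and Serfaty \cite{SS}, and viewing time as a space variable is the idea behind Ilmanen's elliptic regularization \cite{I}. The convexity used in Section \ref{S:regular} is that of the calibration method \cite{ABD,CT}. Lemma \ref{L:stable} is the argument of Fife and McLeod \cite{FMc}. The bound on the cubic term is analogous to Glaeser's inequality for non-negative functions \cite{Gl}. The passage from barriers to a flow follows the geometric approach of \cite{BS}, and the erosion by a convex set in Section \ref{S:limit} is in the spirit of the distance function arguments of \cite{CMNP}.

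\subsection{Organization of the Paper}
Section \ref{S:results} states the results and Section \ref{S:prelim} collects preliminaries. The upper bound on the speed is proved in Section \ref{S:upper}. The remaining sections are planar. Section \ref{S:regular} studies bi-Lipschitz waves, Section \ref{S:local} proves the lower bound on the scale $\ep^{-1/3}$, Section \ref{S:lower} carries it to the macroscopic scale, and Section \ref{S:limit} concludes.

\section{Statement of Main Results}\label{S:results}

Throughout, $d\ge2$, $u_0\in UC(\R^d;[-1,1])$, and
\begin{gather*}
a\in C^\infty(\T^d;\mathcal S_d),\qquad \lambda\,\mathrm{Id}\le a\le\Lambda\,\mathrm{Id},\qquad W\in C^\infty(\R;[0,\infty)),\\
W(\pm1)=0<W''(\pm1),\qquad W'>0\text{ in }(-1,0),\qquad W'<0\text{ in }(0,1).
\end{gather*}
Here $\mathcal S_d$ denotes the symmetric matrices and $\lambda>0$. Since $|u^\ep|\le1$, we may assume that $W''$, $W'''$, and $W''''$ are bounded.

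Write $\cC=\R\times\T^d$ and $|p|_a^2=a(x)p\cdot p$. For $v\in\R^d\setminus\{0\}$, let $\cD_v=v\partial_s+D_x$ and
\[
\mathscr T_v(U)=\int_\cC\Big(\frac12|\cD_vU|_a^2+W(U)\Big)dx\,ds .
\]
The surface tension $\sigma(v)$ is the minimum of $\mathscr T_v$ among $U:\cC\to[-1,1]$ that tend to $\pm1$ as $s\to\pm\infty$, locally in $L^1$. A minimizer with $\partial_sU\ge0$ will be called a \emph{wave}. The mobility is
\[
M(v)=\inf\big\{\|\partial_sU\|^2_{L^2(\cC)}\mid U\text{ is a wave for }v\big\}\in(0,\infty].
\]
It is positively homogeneous of degree $-1$. We set $\sigma(0)=0$ and $M(0)=\infty$. These are the quantities $\tilde\varphi^a$ and $\tilde M^a$ of \cite{M1}. Normal vectors always point into the positive phase.

The limiting positive phase is
\[
\Omega=\{(x,t)\mid t>0,\ \liminf\nolimits_*u^\ep(x,t)>0\}\cup(\{u_0>0\}\times\{0\}),
\]
where $\liminf_*$ is the lower half-relaxed limit. Its time slices $\Omega_t$ are open. By Lemma \ref{L:generation} below, $u^\ep\to1$ locally uniformly in $\Omega\cap\{t>0\}$. Every statement about $\Omega$ has a counterpart for the negative phase, obtained by replacing $u^\ep$ with $-u^\ep$ and $W$ with $W(-\,\cdot)$.

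\subsection{The Einstein relation is a speed limit}

\begin{theorem}\label{T:upper}
Let $\psi\in C^1(\R^d)$ be such that $O=\{\psi>0\}$ is bounded. Suppose that there are a Lipschitz vector field $z$ and a continuous function $g$ on $\overline O$ such that
\[
z\in\partial\sigma(D\psi)\ \text{ in }O,\qquad -\dv z\le g\ \text{ a.e.\ in }O,\qquad g<M(D\psi)\ \text{ in }\overline O .
\]
If $t_0\ge0$ and $\overline O\subseteq\Omega_{t_0}$, then $\{\psi>t\}\subseteq\Omega_{t_0+t}$ for all $t>0$.
\end{theorem}

The sets $\{\psi>t\}$ shrink with speed $|D\psi|^{-1}$ and have $\sigma$-mean curvature $-\dv z$. The hypothesis is therefore a strict inequality in \eqref{E:einstein}.

\begin{corollary}\label{C:frozen}
There is a $c>0$ such that if $B(x,r)\subseteq\Omega_{t_0}$, then $x\in\Omega_{t_0+t}$ whenever $0<t<cr^2\min_{S^{d-1}}M$. In particular, if no direction has a continuous wave, then
\[
u^\ep\to\operatorname{sgn}u_0\quad\text{locally uniformly in }\{u_0\ne0\}\times(0,\infty).
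\]
\end{corollary}

\subsection{The sharp interface limit in the plane}
Let $d=2$. We identify $\theta$ with $e_\theta=(\cos\theta,\sin\theta)$ and write $\xi_\theta=(-\sin\theta,\cos\theta)$. At the points where $\sigma$ is twice differentiable, define
\[
A(e_\theta)=M(e_\theta)^{-1}\,D^2\sigma(e_\theta)\xi_\theta\cdot\xi_\theta ,
\]
with $A=0$ where $M=\infty$. We will see that $0\le A\le\Lambda$. A direction is \emph{irrational} if it is not a multiple of an integer vector. Its wave $U_e$ is then unique up to translation in $s$.

\begin{definition}
An irrational direction $e$ is \emph{regular} if $\partial_sU_e$ is a bounded function that is bounded away from zero on compact subsets of $\cC$. The set of regular directions is denoted by $\cG$, and $\mathcal X=\{A>0\}\setminus\cG$.
\end{definition}

For $A_*\in C(S^1;[0,\Lambda])$, the level set equation
\begin{equation}\label{E:levelset}
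\phi_t=A_*(\widehat{D\phi})\operatorname{tr}\big((\mathrm{Id}-\widehat{D\phi}\otimes\widehat{D\phi})D^2\phi\big),\qquad\phi(\cdot,0)=u_0,
\end{equation}
with $\widehat p=p/|p|$, has a unique bounded viscosity solution \cite{G,GGIS}. Let $\omega$ be a non-decreasing modulus of continuity of $u_0$.

\begin{theorem}\label{T:plane}
Let $d=2$, $T>0$, and $A_*\in C(S^1;[0,\Lambda])$. Let $\phi$ solve \eqref{E:levelset}, and set
\[
\mathcal E=\int_{S^1}|A-A_*|\,d\theta+\int_{\mathcal X}A\,d\theta .
\]
Then $u^\ep\to\pm1$ locally uniformly in $\{(x,t)\mid 0<t<T,\ \pm\phi(x,t)>\omega(7\sqrt{\mathcal ET})\}$.
\end{theorem}

\begin{corollary}\label{C:plane}
Suppose that $d=2$ and $|\mathcal X|=0$. Let $A_j\in C(S^1;[0,\Lambda])$ converge to $A$ in $L^1$. Then the corresponding solutions $\phi_j$ of \eqref{E:levelset} converge, uniformly on bounded time intervals, to a function $\phi$ that does not depend on the sequence. Moreover,
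\[
u^\ep\to\pm1\quad\text{locally uniformly in }\{\pm\phi>0\}\cap\{t>0\}.
\]
\end{corollary}

The hypothesis holds if almost every direction is regular or has infinite mobility. It covers planar media with smooth waves as in \cite{BS}, planar laminar media (by \cite[Section 7]{M1}), and media with $M=\infty$ almost everywhere. It also allows any mixture of the two kinds of direction.

\section{Notation and Preliminaries}\label{S:prelim}

\subsection{Notation}
Fix $\alpha,\varsigma>0$ such that $W''\ge\alpha$ within distance $2\varsigma$ of $\pm1$. In the variables $(\ep^{-1}x,\ep^{-2}t)$, which we call microscopic, \eqref{E:main} reads
\begin{equation}\label{E:micro}
u_t-\dv(aDu)+W'(u)=0 .
\end{equation}
Given a direction $e$ and a function $F$ on $\cC$, we write $F_\zeta(x)=F(x\cdot e+\zeta,x)$, so that $D(F_\zeta)=(\cD_eF)_\zeta$. The functions $u_\zeta=U_\zeta$ generated by a wave $U$ are its \emph{leaves}. They increase with $\zeta$. The Wulff shape is $\mathcal W=\partial\sigma(0)$.

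\subsection{Known results}
We use the following facts from \cite{ABC} and \cite[Sections 5--7]{M1}.

\begin{itemize}
\item[(F1)] Waves exist for all $v\neq0$, and they are unique up to translation in irrational directions. The function $\sigma$ is convex, positively one-homogeneous, and positive away from $0$. A wave is continuous if $\zeta\mapsto u_\zeta$ has no jumps, and hence if $\partial_sU\in L^2$. The leaves of a continuous wave minimize $\cF_1$ under compactly supported perturbations.
\item[(F2)] If $u^\ep\to2\chi-1$ in $L^1(O)$, with $O$ open and $\chi$ an indicator function in $BV$, then $\liminf\cF_\ep(u^\ep;O)\ge\int_O\sigma(D\chi)$. If $O$ is bounded and smooth, equality is attained by some sequence, called a recovery sequence.
\item[(F3)] Let $\hat\sigma$ be the surface tension of the medium $\operatorname{diag}(a(x),1)$ in $\R^{d+1}$. Then $\hat\sigma(v,q)=\min_U\{\mathscr T_v(U)+\frac{q^2}2\|\partial_sU\|_{L^2}^2\}$. For $v\ne0$, the minimizers $U^q$ satisfy $\|\partial_sU^q\|^2_{L^2}\to M(v)$ as $q\to0$.
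\end{itemize}

For $\delta>0$ and $p\in\R^d$, define the positive continuous function
\[
m_\delta(p)=\frac2\delta\big(\hat\sigma(p,\sqrt\delta)-\sigma(p)\big).
\]
By (F3), $\hat\sigma(p,\sqrt\delta)$ is concave in $\delta$, and $\|\partial_sU^{\sqrt\delta}\|^2_{L^2}\le m_\delta(p)\le M(p)$ for $p\neq0$. Also $m_\delta(0)=2\hat\sigma(0,1)/\sqrt\delta$. Therefore
\begin{equation}\label{E:mdelta}
m_\delta\uparrow M\quad\text{in }\R^d\text{ as }\delta\downarrow0 .
\end{equation}
In particular, $M$ is lower semicontinuous and $\min_{S^{d-1}}M>0$.

If $M(e)<\infty$, testing $\mathscr T_{e+p}$ with the waves for $e$ shows that $\sigma$ is differentiable at $e$ and
\begin{equation}\label{E:semiconcave}
\sigma(e+p)\le\sigma(e)+D\sigma(e)\cdot p+\tfrac\Lambda2M(e)|p|^2 .
\end{equation}
Suppose that $d=2$, and let $\Sigma=\sigma+\sigma''$, a non-negative measure in the variable $\theta$. Its singular part is carried by points of infinite density, and hence, by \eqref{E:semiconcave}, by $\{M=\infty\}$. It follows that
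\begin{equation}\label{E:A}
M^{-1}\Sigma=A\,d\theta,\qquad0\le A\le\Lambda .
\end{equation}

\subsection{Generation of the phases}

\begin{lemma}\label{L:generation}
Let $c,r>0$. If $\ep\le\ep_0(c,r)$ and $u^\ep(\cdot,t_0)\ge c$ in $B(x_0,2r)$, then $u^\ep(\cdot,t_0+\ep^{3/2})\ge1-\ep^6$ in $B(x_0,r)$. Consequently, $u^\ep\ge1-\ep^6$ on any given compact subset of $\Omega\cap\{t>0\}$ once $\ep$ is small.
\end{lemma}

\begin{proof}
Let $y'=-W'(y)$ with $y(0)=c$, so that $y\to1$ exponentially. For $C$ large,
\[
y(t)-2\exp\big(\sqrt{1+|x-x_0/\ep|^2}-2r/\ep+Ct\big)
\]
is a subsolution of \eqref{E:micro} lying below the rescaled solution at the initial time. Evaluate it at $t=\ep^{-1/2}$.
\end{proof}

\section{The Upper Bound on the Speed}\label{S:upper}

\subsection{Proof of Theorem \ref{T:upper}}
Choose smooth bounded open sets with $O\Subset O''\Subset O'\Subset\Omega_{t_0}$.

\textbf{Step 1: A monotone subsolution.}
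Let $W_\ep(u)=W(u)+\frac12\beta_\ep(1+u)^2$, where $\beta_\ep=O(\ep^2)$ is the positive number for which $W_\ep'(1-\ep^2)=0$. Let $v=v^\ep$ solve \eqref{E:main} in $O'\times(0,\infty)$ with $W_\ep$ in place of $W$, with $v=-1$ on $\partial O'$ and $v(\cdot,0)=1-\ep^2$. By comparison, $-1\le v\le1-\ep^2$ and $v_t\le0$. Set $v=1-\ep^2$ for $t<0$.

The function $v$ is a subsolution of \eqref{E:main}. By Lemma \ref{L:generation} and periodicity, there is an $r>0$ such that
\begin{equation}\label{E:translates}
u^\ep(x+\ep k,\,t_0+\ep^{3/2}+t)\ge v(x,t)\quad\text{for }x\in O',\ t\ge0,\ k\in\Z^d,\ |\ep k|\le r .
\end{equation}

\textbf{Step 2: A localized energy inequality.}
Let $\phi:O'\to[-1,1]$ be smooth, equal to $-1$ near $\partial O'$, and equal to $1$ on a compact set $K$. We claim that, for every $t\in\R$,
\begin{equation}\label{E:energy}
\cF_\ep(v(t)\wedge\phi;O')+\ep\int_{-\infty}^t\!\int_Kv_t^2\le\cF_\ep(\phi;O')+O(\ep).
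\end{equation}
Replacing $W$ by $W_\ep$ changes the energy by $O(\ep)$, so we work with $W_\ep$. The claim is clear for $t\le0$.

Let $\pi$ be smooth and concave, with $\pi=0$ on $[-\kappa,\infty)$ and $\pi'=1$ on $(-\infty,-2\kappa]$. Put $w=\phi+\pi(v-\phi)$. For $t>0$,
\[
\frac d{dt}\cF_\ep(w)=-\ep\int_{O'}\pi'v_t\,\big(\pi'v_t+\pi''|D(v-\phi)|_a^2+\mathrm{err}\big),
\]
where $\mathrm{err}=(1-\pi')\dv(aD\phi)+\ep^{-2}(\pi'W_\ep'(v)-W_\ep'(w))$. The term containing $\pi''$ is non-positive because $v_t\le0$. The integrand vanishes outside $\{v<\phi\}$, and on that set $\mathrm{err}\to0$ boundedly as $\kappa\to0$. Integrating in time and letting $\kappa\to0$ gives \eqref{E:energy}, since $v<\phi$ on $K$.

We will take for $\phi$ recovery sequences of open sets $F\Subset O'$ of finite perimeter. These can be chosen smooth, equal to $1$ on a given compact subset of $F$, and equal to $-1$ outside a given neighborhood of $\overline F$. Indeed, by (F2), their energy away from $\partial F$ tends to zero. By averaging, we find layers of width $\ep$ on either side of $\partial F$ on which $\int(1\mp\phi)^2=o(\ep)$. Interpolating with $\pm1$ across these layers costs $o(1)$.

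Using \eqref{E:energy} with $K=\overline{O''}$, we obtain
\begin{equation}\label{E:bounded}
\sup_t\cF_\ep(v(t);O'')+\ep\int_\R\int_{O''}v_t^2\le C .
\end{equation}
Thus every sequence $\ep\to0$ has a subsequence along which $v\to2\chi-1$ in $L^1_{\rm loc}(O''\times\R)$, and in $L^1(O'')$ for a.e.\ $t$. Here $\chi\in BV_{\rm loc}$, and by monotonicity $\chi=\one_{\{t<T(x)\}}$ for some $T:O''\to[0,\infty]$.

\textbf{Step 3: $T\ge\psi$ almost everywhere in $O$.}
By \eqref{E:mdelta} and compactness, there are $\delta,\gamma>0$ with $m_\delta(D\psi)\ge g+3\gamma$ in $\overline O$. Patch together supporting affine functions of $\hat\sigma(\cdot,\sqrt\delta)$ with a partition of unity. This gives a smooth vector field $y$ and a smooth function $b$ such that, in $\overline O$,
\[
\hat\sigma(p,\sqrt\delta q)\ge y\cdot p+b|q|\ \text{ for all }(p,q),\qquad y\cdot D\psi+b\ge\hat\sigma(D\psi,\sqrt\delta)-\tfrac{\gamma\delta}2 .
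\]

Suppose that $b_0=\operatorname{ess\,sup}_O(\psi-T)>0$. Take a small $\tau\in(0,b_0\wedge\frac\delta2)$, and set
\[
\Psi=\psi-b_0+\tau,\qquad t_1=\tfrac12(\tau-b_0)<0,\qquad\chi_0=\one_{\{t<\Psi\}},\qquad\tilde\chi=\chi\chi_0 .
\]
We only consider $t>t_1$, for which $\{\Psi>t\}\Subset O$. The set $\{\chi_0\ne\tilde\chi\}=\{T\le t<\Psi\}$ has positive measure, and $0<\Psi-t\le\tau$ a.e.\ on it.

Fix $\kappa>0$ and let $K_t=\{\Psi\ge t+\kappa\}$. For a.e.\ $t$, apply \eqref{E:energy} to a recovery sequence of $\{\Psi>t\}$ that equals $1$ on $K_t$ and $-1$ outside $O$. Using (F2) in $O'\setminus K_t$, we find
\[
\limsup_{\ep\to0}\Big[\cF_\ep(v(t);K_t)+\ep\int_{-\infty}^t\!\int_{K_t}v_t^2\Big]+\int_{O\setminus K_t}\sigma(D_x\tilde\chi(t))\le\int_O\sigma(D_x\chi_0(t)).
\]
Integrate over $t>t_1$. By \eqref{E:bounded}, Fatou's lemma applies to the $\limsup$. Let $e_\ep$ be the energy density of $v$ and $\ell=\frac2\delta\min\{(\Psi-\kappa-t)_+,\tau\}\in[0,1]$. The integral of the bracket is
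\[
\iint_{\{t<\Psi-\kappa\}}\big(e_\ep+(\Psi-\kappa-t)\ep v_t^2\big)\ge\iint_{\{t<\Psi-\kappa\}}\Big((1-\ell)e_\ep+\ell\big(e_\ep+\tfrac\delta2\ep v_t^2\big)\Big).
\]
To the first term we apply (F2) at each time. To the second we apply (F2) in $\R^{d+1}$, with last coordinate $t/\sqrt\delta$. The continuous weights are handled by the layer cake formula. For all but countably many $\kappa$, the measure $D\tilde\chi$ does not charge $\{t=\Psi-\kappa\}$, and we conclude that
\begin{equation}\label{E:limitineq}
\iint(1-\ell)\,\sigma(D_x\tilde\chi)+\ell\,\hat\sigma(D_x\tilde\chi,\sqrt\delta\,\partial_t\tilde\chi)\le\iint\sigma(D_x\chi_0).
\end{equation}

Consider the Lipschitz space-time field $\mathcal Z=((1-\ell)z+\ell y,\,-\ell b)$. Since $z\in\mathcal W$ and $\partial_t\tilde\chi\le0$, the left side of \eqref{E:limitineq} is at least $\iint\mathcal Z\cdot D\tilde\chi$. Since $\ell=0$ on the graph of $\Psi$ and $z\cdot D\psi=\sigma(D\psi)$, the right side equals $\iint\mathcal Z\cdot D\chi_0$. The function $\chi_0-\tilde\chi$ is compactly supported in $O\times(t_1,\infty)$. Hence
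\[
\iint_{\{T\le t<\Psi\}}\dv_{x,t}\mathcal Z\le0 .
\]
As $\kappa\to0$, the integrand converges boundedly, with $\ell=\frac2\delta(\Psi-t)\le\frac{2\tau}\delta$, to
\[
(1-\ell)\dv z+\ell\dv y+\tfrac2\delta\big((y-z)\cdot D\psi+b\big)\ge-g-C\tau+m_\delta(D\psi)-\gamma\ge2\gamma-C\tau .
\]
The constant $C$ does not depend on $\tau$, so this is a contradiction when $\tau$ is small.

\textbf{Step 4: Conclusion.}
By Step 3 and monotonicity, $v^\ep(t)\to1$ in $L^1(\{\psi>t\})$ for every $t>0$, along the whole family. Fix $x_0$ with $\psi(x_0)>t$. By interior estimates, $|Dv^\ep(\cdot,t)|\le C/\ep$ near $x_0$. Hence, for small $\ep$, some period cell in $B(x_0,r/2)$ has $v^\ep(\cdot,t)\ge\frac12$ throughout. By \eqref{E:translates} and monotonicity, $u^\ep(\cdot,t_0+\ep^{3/2}+t')\ge\frac12$ in $B(x_0,r/2)$ for all $t'\in[0,t]$. Thus $x_0\in\Omega_{t_0+t'}$ for $0<t'<t$. Since $t<\psi(x_0)$ was arbitrary, the proof is complete. \qed

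\subsection{Homothetic barriers}
Let $\Phi$ be a $C^1$ convex body with $0$ in its interior, and let $\gamma$ be its gauge. For $x\in\partial\Phi$, let $e(x)$ be the inner normal and $h(x)=-x\cdot e(x)$. Functions on $\partial\Phi$ are extended zero-homogeneously.

\begin{lemma}\label{L:homothetic}
Let $m\in C(S^{d-1})$ satisfy $0<m<M$, and let $\tau>0$. Suppose that there is a Lipschitz map $z_0$ on $\partial\Phi$ with $z_0\in\partial\sigma(e)$ and $-\dv z_0\le m(e)h/(\tau\gamma)$ a.e. If $0<\rho'<\rho$ and $x+\rho\Phi\subseteq\Omega_t$, then
\[
x+\rho'\Phi\subseteq\Omega_{t+\tau(\rho^2-\rho'^2)/2}.
\]
When $d=2$, such a $z_0$ exists provided $h(\theta)=\max_{x\in\Phi}(-x\cdot e_\theta)$ satisfies $h(h+h'')\ge\tau m^{-1}\Sigma$ in the sense of measures.
\end{lemma}

\begin{proof}
We may take $x=0$, since the hypotheses of Theorem \ref{T:upper} are translation invariant. Choose $\rho_1>\rho$ with $\rho_1\Phi\subseteq\Omega_t$, and $\gamma_0\in(0,\rho'/2)$. Let $\psi=f(\gamma)$, where $f\in C^1$ is constant on $[0,\gamma_0]$, satisfies $0\le-f'(\gamma)\le\tau\gamma$, and equals $\tau(\rho_1^2-\gamma^2)/2$ for $\gamma\ge2\gamma_0$. Let $z=\min\{1,\gamma/\gamma_0\}z_0$.

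Extend $m$ with homogeneity $-1$ and set $m(0)=\infty$. Since $D\psi=|f'|e/h$, we have $m(D\psi)\ge m(e)h/(\tau\gamma)$. Theorem \ref{T:upper} now applies with $g=\min\{\|\dv z\|_\infty,m(D\psi)\}$.

Let $d=2$. Parametrize $\partial\Phi$ by arclength, with $x'(s)=-\xi_{\theta(s)}$. The image of $ds$ under $s\mapsto\theta(s)$ is $h+h''$. The density $k$ of $\Sigma$ with respect to this measure is at most $mh/\tau$. The boundary of $\mathcal W$ is traced by $dz=\xi_\theta\,d\Sigma$. Hence $z_0'(s)=k(\theta(s))\xi_{\theta(s)}$, with a suitable initial point, defines a Lipschitz selection of $\partial\sigma(e_{\theta(s)})$. Its extension has $\dv z_0=-k/\gamma$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C:frozen}]
Take $\Phi=-(\mathcal W+\overline B(0,1))$, and let $z_0(x)$ be the nearest point of $\mathcal W$ to $-x$. Then $z_0$ is Lipschitz on $\partial\Phi$, $z_0\in\partial\sigma(e)$, and $h\ge1$. For any constant $m<\min M$, Lemma \ref{L:homothetic} applies with $\tau=m/C$. This gives the first assertion. If there are no continuous waves, then $M\equiv\infty$ by (F1), and we apply the first assertion to both phases.
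\end{proof}

Corollary \ref{C:frozen} also shows that $\Omega$ is relatively open in $\R^d\times[0,\infty)$.

\section{Regular Directions}\label{S:regular}

From now on, $d=2$. In this section and the next we use microscopic variables. For a direction $e=e_\theta$, we write $\xi=\xi_\theta$, $\cD=\cD_e$, and $V=\partial_sU_e$.

\subsection{Uniform classes}
For $e\in\cG$, define $Z_e:\T^2\times(-1,1)\to\R$ by $U_e(Z_e(x,u),x)=u$, and let $\rho_e=\partial_uZ_e$. The leaves are uniformly Lipschitz by elliptic estimates. Thus $U_e$ is Lipschitz and $Z_e$ is locally Lipschitz. We normalize $U_e$ by $\int_{\T^2}\int_{-1/2}^{1/2}Z_e\,du\,dx=0$. Let $\cG_K$ be the set of $e\in\cG$ for which
\[
K^{-1}\exp(-K|s|)\le V(s,x)\le K\exp(-|s|/K)\quad\text{a.e.\ in }\cC .
\]

\begin{lemma}\label{L:classes}
We have $\cG=\bigcup_K\cG_K$. Each $\cG_K$ is relatively closed in the set of irrational directions, and $e\mapsto U_e$ is continuous on it in the uniform norm. If $E_0\subseteq\cG_K$ and $M|_{E_0}$ is continuous, then $e\mapsto\rho_e$ is continuous from $E_0$ into $L^2_{\rm loc}$.
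\end{lemma}

\begin{proof}
For $0<h<1$, the function $h^{-1}(u_{\zeta+h}-u_\zeta)$ is bounded, uniformly in $h$. It solves a linear elliptic equation whose zeroth order coefficient is bounded, and is at least $\alpha$ where $|x\cdot e+\zeta|$ is large. The maximum principle gives the upper bound on $V$. Harnack's inequality gives the lower bound.

If $e_j\in\cG_K$ converge to an irrational $e$, then $U_{e_j}$ converges uniformly along a subsequence. By lower semicontinuity, the limit is a normalized wave for $e$, with the same bounds. It equals $U_e$ by uniqueness. Finally, $\rho_{e_j}\rightharpoonup\rho_e$, and these functions are locally bounded above and below. If $\int\rho_{e_j}^{-1}=M(e_j)$ tends to $M(e)=\int\rho_e^{-1}$, then strict convexity of $\rho\mapsto\rho^{-1}$ makes the convergence strong in $L^2_{\rm loc}$.
\end{proof}

\begin{lemma}\label{L:stable}
There is a constant $C_K$ with the following property. Let $e\in\cG_K$, and let $q,\kappa\ge0$ with $q+\kappa\le\varsigma$. Suppose that $u$ solves \eqref{E:micro} in a bounded cylinder, with $u\ge u_\zeta-q$ at $t=0$ and $u\ge u_\zeta-\kappa$ on the lateral boundary. Then
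\[
u(\cdot,t)\ge u_{\zeta-C_K(q+\kappa t)}-q\exp(-\alpha t)-\kappa .
\]
\end{lemma}

\begin{proof}
Let $p(t)=q\exp(-\alpha t)+\kappa$, and let $\zeta'(t)=-Cp(t)$ with $\zeta(0)=\zeta$. The left side of \eqref{E:micro}, evaluated at $u_{\zeta(t)}-p(t)$, is at most
\[
-CpV+\alpha p+W'(u_{\zeta(t)}-p)-W'(u_{\zeta(t)}).
\]
This is non-positive where $|u_{\zeta(t)}|\ge1-\varsigma$. Elsewhere, $V$ is bounded below in terms of $K$, so it is non-positive if $C$ is large. Apply the comparison principle.
\end{proof}

\subsection{Nonresonance}
For $N,n\ge1$, we call $e$ \emph{$(N,n)$-nonresonant} if
\[
(N^{-1}k\cdot\xi)^2+(Nk\cdot e)^2\ge n^{-2}\quad\text{for all }k\in\Z^2\setminus\{0\}.
\]

\begin{lemma}\label{L:tube}
The directions that are not $(N,n)$-nonresonant form a set of measure at most $Cn^{-2}$. If $e$ is $(N,n)$-nonresonant, $0<\ell\le N^{-1}$, $L\ge1$, and $F\ge0$ on $\cC$, then, for all $x_*$ and $\zeta_1$,
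\[
\int_{\zeta_1}^{\zeta_1+\ell}\int_{\{|(x-x_*)\cdot\xi|<LN\}}F_\zeta\,dx\,d\zeta\le CLn^2\int_\cC F .
\]
\end{lemma}

\begin{proof}
A vector $k$ violating the condition has $|k|\le2N/n$, and it does so for a set of directions of measure at most $C/(nN|k|)$. Summing over $k$ gives the first claim.

The map $(\zeta,x)\mapsto(x\cdot e+\zeta,x\bmod\Z^2)$ has unit Jacobian. On the domain of integration, its multiplicity is at most the number of $k\in\Z^2$ with $|k\cdot e|\le N^{-1}$ and $|k\cdot\xi|\le2LN$. By nonresonance, this number is at most $CLn^2$.
\end{proof}

We will also use an elementary inequality. If $g\in H^1((-N,N)\times(-S,S))$, then
\begin{equation}\label{E:sobolev}
\sup_{|y|<N}\int_{-S}^Sg(y,s)^2\,ds\le N^{-1}\|g\|_{L^2}^2+2\|g\|_{L^2}\|Dg\|_{L^2}.
\end{equation}

\subsection{Waves in nearby directions}
For $e,e'\in\cG$, define $\Gamma:\cC\to\R$ by
\[
U_e(s,x)=U_{e'}(s+\Gamma(s,x),x).
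\]

\begin{prop}\label{P:nearby}
Let $E_0\subseteq\cG_K$ be compact, with $M|_{E_0}$ continuous. Let $S,n\ge1$ and $\nu>0$. There is a $K_1\ge1$ such that the following holds for all large $N$. If $e,e'\in E_0$ and $e$ is both $(N,n)$- and $(N/K_1,n)$-nonresonant, then
\[
|\Gamma(s,x)|\le\nu\big(N^{-1}+N|e'-e|\big)\quad\text{for }|s|\le S .
\]
\end{prop}

\begin{proof}
Let $\iota=|e'-e|$ and $\Delta=N^{-1}+N\iota$. Enlarge $S$ so that $\{|U_e|<\frac12\}\subseteq\{|s|\le S\}$ for all $e\in\cG_K$. Norms are taken in $L^2(\{|s|<S+4\})$, where $\Gamma$ is bounded and Lipschitz. Constants $C$ depend only on $a$, $W$, $K$, and $S$. We may assume that $\iota\le1$, since otherwise the claim is trivial for large $N$.

\textbf{Step 1: Derivatives of $\Gamma$.}
If $Z$ is the inverse in $s$ of a locally bi-Lipschitz profile $U$, and $\rho=\partial_uZ$, then $\cD_vU$ corresponds to $P=(v-D_xZ)/\rho$, and
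\[
\mathscr T_v(U)=\int_{\T^2}\int_{-1}^1\Big(\frac{|v-D_xZ|_a^2}{2\rho}+W(u)\rho\Big)du\,dx .
\]
Let $(\rho,P)$ and $(\rho',P')$ be associated with $e$ and $e'$. Use $\frac12(Z_e+Z_{e'})$ as a competitor for $v=\frac12(e+e')$. By \eqref{E:semiconcave} and the convexity of $\sigma$,
\[
\frac14\iint\frac{\rho\rho'}{\rho+\rho'}|P-P'|_a^2\le\frac{\sigma(e)+\sigma(e')}2-\sigma\Big(\frac{e+e'}2\Big)\le C\iota^2 .
\]
Since $\Gamma=Z_{e'}(x,U_e)-s$, we have $\cD\Gamma=e'-e+\rho'(P-P')$ and $\partial_s\Gamma=\rho'/\rho-1$. Hence, by Lemma \ref{L:classes} and compactness of $E_0$,
\[
\|\cD\Gamma\|\le C\iota,\qquad\|\partial_s\Gamma\|\le\varpi(\iota),
\]
where $\varpi$ is bounded and $\varpi(\iota)\to0$ as $\iota\to0$.

\textbf{Step 2: The $L^2$ bound.}
Let $\tilde\Gamma(s,x)=\Gamma(s,x+se)$ and $N'=N/K_1$. The derivatives $\partial_s\tilde\Gamma$ and $\xi\cdot D_x\tilde\Gamma$ have norm at most $C\iota$, and $e\cdot D_x\tilde\Gamma$ has norm at most $C\iota+\varpi(\iota)$. Nonresonance, applied to the rotated vector $k^\perp$, gives $(N'k\cdot\xi)^2+(k\cdot e/N')^2\ge n^{-2}$. By Fourier series in $x$ and Poincar\'e's inequality in $s$, there is a constant $c$ with
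\[
\|\Gamma-c\|\le Cn\big(N'\iota+\varpi(\iota)/N'\big).
\]
The normalization says that $\int\Gamma V\one_{\{|U_e|<1/2\}}=0$, so we may take $c=0$.

Given $\nu_2\in(0,1)$, choose $K_1$ with $Cn/K_1\le\nu_2/2$. If $\iota\le N^{-1}$, then $\varpi(\iota)\to0$ as $N\to\infty$. If $\iota\ge N^{-1}$, then $1/N'=o(N\iota)$. In both cases, $\|\Gamma\|\le\nu_2\Delta$ for large $N$.

\textbf{Step 3: The pointwise bound.}
Fix $(s_*,x_*)$ with $|s_*|\le S$, and let $\nu_1\in(0,1)$. By Lemma \ref{L:tube}, there is a $\zeta$ with $|x_*\cdot e+\zeta-s_*|\le\nu_1/N$ such that
\[
\int\Gamma_\zeta^2\le\frac{Cn^2}{\nu_1}N\nu_2^2\Delta^2,\qquad\int|D\Gamma_\zeta|^2\le\frac{Cn^2}{\nu_1}N\iota^2 .
\]
The integrals are over $\{|(x-x_*)\cdot\xi|<N,\ |x\cdot e+\zeta|<S+4\}$. By \eqref{E:sobolev},
\[
\|\Gamma_\zeta\|_{L^2(B(x_*,2))}\le Cn(\nu_2/\nu_1)^{1/2}\Delta .
\]
Let $u'(x)=U_{e'}((x-x_*)\cdot e'+x_*\cdot e+\zeta,x)$, which is a leaf for $e'$. In $B(x_*,2)$, we have $|u_\zeta-u'|\le K(|\Gamma_\zeta|+2\iota)$, and $u_\zeta-u'$ solves a linear elliptic equation. The local maximum principle and the lower bound on $\partial_sU_{e'}$ give
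\[
|\Gamma_\zeta(x_*)|\le C|(u_\zeta-u')(x_*)|\le Cn(\nu_2/\nu_1)^{1/2}\Delta+C\iota .
\]
Finally, $|\Gamma(s_*,x_*)-\Gamma_\zeta(x_*)|\le C\nu_1/N$ and $\iota\le\Delta/N$. Choose $\nu_1$ small, then $\nu_2$ small, then $N$ large.
\end{proof}

\subsection{The cell problem}

\begin{lemma}\label{L:cell}
Let $e\in\cG$ be a point of twice differentiability of $\sigma$. There is a field $\Pi$ in the $L^2(V^2\,dx\,ds)$-closure of $\{\xi+\cD\chi\mid\chi\in C_c^\infty(\cC)\}$ such that $G=V^2a\Pi$ satisfies $\cD\cdot G=0$ and
\[
A(e)M(e)\le\int_\cC G\cdot\xi=\int_\cC V^2|\Pi|_a^2\le\Lambda M(e).
\]
\end{lemma}

\begin{proof}
Let $\Pi$ minimize $\int V^2|\Pi|_a^2$ in the closure. Only the first inequality needs proof. For $\chi\in C_c^\infty(\cC)$ and small $t$, define $\tilde U$ by $\tilde U(s-t\chi(s,x),x)=U_e(s,x)$. A change of variables gives
\begin{multline*}
\mathscr T_{e+t\xi}(\tilde U)=\int_\cC(1-t\partial_s\chi)\big(\tfrac12|\cD U_e|_a^2+W(U_e)\big)\\+tV\,a\cD U_e\cdot(\xi+\cD\chi)+\frac{t^2V^2|\xi+\cD\chi|_a^2}{2(1-t\partial_s\chi)} .
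\end{multline*}
This function of $t$ touches $\sigma(e+t\xi)$ from above at $t=0$. Comparing second derivatives, we get $D^2\sigma(e)\xi\cdot\xi\le\int V^2|\xi+\cD\chi|_a^2$.
\end{proof}

\section{Motion on the Intermediate Scale}\label{S:local}

The next result says that a solution lying above a parabolically bent leaf advances at the speed predicted by \eqref{E:einstein}.

\begin{prop}\label{P:local}
Fix $K\ge1$, $R_0>0$, and $\beta\in(0,\frac14)$, and let $L=1+\sqrt{2\Lambda/\beta}$. There is an $\eta_0\in(0,\beta)$ with the following property. Let $e\in\cG_K$ be a point of twice differentiability of $\sigma$ with $A(e)>0$. Let $R\ge R_0$, $\eta\in(0,\eta_0]$, and $n\ge1$. Then there is an $N_0=N_0(e,R,\eta,n)$ such that the statement below holds whenever $N\ge N_0$ and $e$ is $(N,n)$-nonresonant.

Put $h=\eta/N$, take $x_*$ and $\zeta$ with $x_*\cdot e+\zeta=0$, and let $Y=(x-x_*)\cdot\xi/N$. Suppose that $u$ solves \eqref{E:micro} in $B(x_*,2LN)\times[0,N^2]$ and satisfies there
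\[
u\ge u_\zeta-N^{-10},\qquad u\ge u_{\zeta+hY^2/(2R)}-\eta h .
\]
Then, at some time $t_1\le(1-\beta)N^2$,
\[
u(\cdot,t_1)\ge u_{\zeta+rh}-\beta h\quad\text{in }B(x_*,LN),\qquad r=(1-3\beta)A(e)/R .
\]
\end{prop}

\begin{proof}
Constants $C$ depend only on $a$, $W$, $K$, $R_0$, and $\beta$. Constants $C_*$ may also depend on $e$, $R$, $\eta$, and $n$. We write $A=A(e)$, $B_j=B(x_*,jLN)$, and $s=(x-x_*)\cdot e$. The number $N$ is always taken large last.

\textbf{Step 1: Choice of a leaf.}
Let $\gamma=\eta^4n^{-2}$. With $\Pi$ and $G$ as in Lemma \ref{L:cell}, choose $\chi\in C_c^\infty(\cC)$ such that $\int V^2|\xi+\cD\chi-\Pi|^2\le\gamma$. Define
\[
F^1=AV^2-G\cdot\xi,\qquad F^2=V^2|\Pi|^2,\qquad\text{so that}\quad\int_\cC F^1\le0,\quad\int_\cC F^2\le C .
\]
Since $e$ is irrational, every bounded function annihilated by $\cD$ is constant. By the Hahn--Banach theorem, we can write
\[
F^i=\Big(\int_\cC F^i\Big)F^0-\cD\cdot H^i+\mathrm{err}^i,\qquad H^i\in C_c^\infty(\cC;\R^2),\quad\|\mathrm{err}^i\|_{L^1}\le\gamma,
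\]
where $F^0=\one_{[0,1]\times\T^2}$. Next, let
\[
f(s,x)=\int_0^{2L^2/R_0}|V(s+r'h,x)-V(s,x)|\,dr' .
\]
Then $\|f\|_{L^2}^2\le\gamma$ for large $N$. By Lemma \ref{L:tube}, there is a $\zeta_0\in[\zeta-\eta h,\zeta]$ such that
\begin{equation}\label{E:goodleaf}
\int_{B_3}\big(|\mathrm{err}^1|+|\mathrm{err}^2|+V^2|\xi+\cD\chi-\Pi|^2+f^2\big)_{\zeta_0}\,dx\le C\eta^2N .
\end{equation}
We now restrict all functions on $\cC$ to this leaf and drop the subscript. Write $\bar u=u_{\zeta_0}$ and $w=V_{\zeta_0}$. After excluding a null set of values of $\zeta_0$, we have $\dv G=0$, and $w$ is a smooth solution of
\[
-\dv(aDw)+W''(\bar u)w=0,\qquad C^{-1}\exp(-K|s|)\le w\le C\exp(-|s|/K).
\]
For the same reason,
\begin{equation}\label{E:linear}
|u_{\zeta_0+r'h}-\bar u-r'hw|\le hf\quad\text{for }0\le r'\le2L^2/R_0 .
\end{equation}
Note that $\int_{B_3}w^j\le CN$ for $1\le j\le4$. If $g$ is Lipschitz, supported in $B_3$, and $0\le g\le C$, then \eqref{E:goodleaf} gives
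\begin{equation}\label{E:average}
\int F^ig\le CN\Big(\int_\cC F^i\Big)_++C\eta^2N+C_*N^{1/2}\|wDg\|_{L^2}.
\end{equation}

Fix cutoff functions with gradients bounded by $C/N$. Let $\vartheta$ equal $1$ in $B_{3/2}$ and be supported in $B_2$. Let $\tilde\vartheta$ equal $1$ in $B_2$ and be supported in $B_3$. Taking $g=\tilde\vartheta$ in \eqref{E:average}, we get $\int_{B_2}w^2|\Pi|^2\le CN$.

\textbf{Step 2: The cubic term.}
We claim that if $g$ is Lipschitz, supported in $B_2$, and $|g|\le C$, then
\begin{equation}\label{E:cubic}
h\,\Big|\int W'''(\bar u)w^3g\Big|\le C\eta\Big(N^{-1}+\int w^2|Dg|^2\Big).
\end{equation}
Let $\varphi$ be bounded, Lipschitz, and supported in $B_3$. The leaf $\bar u$ is a minimizer, and the second variation at $\bar u$ in the direction $w\varphi$ equals $\int w^2|D\varphi|_a^2$. Hence, for all $t\in\R$,
\[
0\le\frac{t^2}2\int w^2|D\varphi|_a^2+\frac{t^3}6\int W'''(\bar u)w^3\varphi^3+Ct^4\int w^4\varphi^4 .
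\]
If $|\varphi|\le2$, the choice $t=\pm N^{-1}$ gives
\[
\Big|\int W'''(\bar u)w^3\varphi^3\Big|\le C+CN\int w^2|D\varphi|^2 .
\]
Apply this to $\varphi=\tilde\vartheta$ and to $\varphi=\tilde\vartheta(1+g/C')^{1/3}$, where $C'$ is twice the bound on $|g|$. The cubes of these two functions differ by $g/C'$. Subtracting and multiplying by $h=\eta/N$ gives \eqref{E:cubic}.

\textbf{Step 3: An energy estimate.}
Let $\psi=(u+N^{-10}-\bar u)/(hw)$, which is non-negative. By Taylor's formula,
\begin{equation}\label{E:psi}
w^2\psi_t-\dv(w^2aD\psi)\ge-\tfrac h2W'''(\bar u)w^3\psi^2-Ch^2w^4\psi^3-CN^{-10}h^{-1}w .
\end{equation}
We compare $\psi$ with a corrected solution of the homogenized equation. Set
\[
\Theta=\frac{1-\beta}R\Big(\frac{Y^2}2+\frac{At}{N^2}\Big),\qquad\Theta^N=\Theta+N^{-1}\Theta_Y\chi,\qquad b=(\Theta^N-\psi)_+ .
\]
Then $b\le C$, and $\psi\le C$ wherever $b>0$.

If $t=0$ or $|Y|\ge L$, then $\Theta\le Y^2/(2R)$. At such points, the second hypothesis on $u$ and \eqref{E:linear} give $wb\le f+\eta+C_*w/N$. We also have $wb\le Cw$, and $\min\{\eta,Cw\}^2\le C\eta w$. On the support of $D\vartheta$, either $|Y|\ge L$ or $|s|\ge N$. Therefore
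\begin{equation}\label{E:collar}
\int_{B_2}w^2b(\cdot,0)^2+\sup_t\int_{\operatorname{supp}D\vartheta}w^2b^2\le C\eta N .
\end{equation}

Let $\mathcal I(t)=\int w^2\vartheta^2|Db|^2$, so that $\int w^2|D(\vartheta^2b)|^2\le C(\mathcal I+N^{-1})$. Test \eqref{E:psi} with $\vartheta^2b$ and use \eqref{E:collar}. This yields
\begin{multline*}
\frac12\frac d{dt}\int w^2\vartheta^2b^2+\frac\lambda2\mathcal I\le\int\Big(w^2\Theta^N_t\vartheta^2b+w^2aD\Theta^N\cdot D(\vartheta^2b)\Big)\\+\frac h2\int W'''(\bar u)w^3\psi^2\vartheta^2b+\frac{C\eta}N .
\end{multline*}

Consider the first integral on the right. We have
\[
D\Theta^N=N^{-1}\Theta_Y(\xi+\cD\chi)+N^{-2}\Theta_{YY}\chi\xi .
\]
By \eqref{E:goodleaf}, replacing $w^2aD\Theta^N$ by $N^{-1}\Theta_YG$ makes an error of at most $C\eta(\mathcal I+N^{-1})$. Since $\dv G=0$, what remains equals
\[
\frac{1-\beta}{RN^2}\int F^1\vartheta^2b .
\]
By \eqref{E:average}, this is at most $C\eta(\mathcal I+N^{-1})$.

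For the second integral, use \eqref{E:cubic} with $g=\psi^2\vartheta^2b=(\Theta^N-b)^2\vartheta^2b$. By Step 1, $\int_{B_2}w^2|D\Theta^N|^2\le C/N$. Hence this integral also contributes at most $C\eta(\mathcal I+N^{-1})$.

If $\eta_0$ is small, the terms containing $\mathcal I$ can be absorbed. Integrating in time and using \eqref{E:collar}, we obtain
\begin{equation}\label{E:small}
\sup_{t\le N^2}\int w^2\vartheta^2b^2+\int_0^{N^2}\mathcal I\,dt\le C\eta N .
\end{equation}

\textbf{Step 4: The pointwise bound.}
Choose $S$, depending only on $K$, $R_0$, and $\beta$, so that $u_{\zeta+rh}-u_\zeta\le\beta h/2$ where $|s|\ge S$. The conclusion holds at those points by the first hypothesis on $u$. Now let $x\in B_1$ with $|s|\le S$. On the strip $\{|s|\le S+2\}$, we have $w\ge C^{-1}$.

By \eqref{E:small}, there is an interval $[t_1-1,t_1]\subseteq[(1-2\beta)N^2,(1-\beta)N^2]$ over which $\int\mathcal I\,dt\le C\eta/N$. On this interval, $\Theta^N\ge r$. By \eqref{E:sobolev} and \eqref{E:small},
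\begin{equation}\label{E:bsmall}
\int_{t_1-1}^{t_1}\int_{B(x,2)}b^2\le C\eta .
\end{equation}

We need a similar bound for $v=u_{\zeta_0+rh}-\bar u$. It solves $-\dv(aDv)+cv=0$, where $c=\int_0^1W''(\bar u+\tau v)\,d\tau$. By the trapezoid rule,
\[
W''(\bar u)+W''(\bar u+v)\le2c+Cv^2 .
\]
Add the second variations at $\bar u$ and at $\bar u+v$ in the direction $\vartheta v$. The latter is non-negative, and $0\le v\le Ch\exp(-|s|/K)$. Hence
\[
\int w^2\Big|D\Big(\frac{\vartheta v}{hw}\Big)\Big|_a^2\le h^{-2}\int\big(2v^2|D\vartheta|_a^2+C\vartheta^2v^4\big)\le\frac CN .
\]
By \eqref{E:linear} and \eqref{E:goodleaf}, $\int_{B_2}w^2(v/(hw)-r)^2\le C\eta^2N$. So \eqref{E:sobolev} gives
\begin{equation}\label{E:vsmall}
\int_{B(x,2)}\Big(\frac v{hw}-r\Big)^2\le C\eta .
\end{equation}

For $t\in[t_1-1,t_1]$, we have
\[
u_{\zeta_0+rh}-u=hw\Big(\frac v{hw}-\psi\Big)+N^{-10}\le Ch\Big(\Big|\frac v{hw}-r\Big|+b\Big)+N^{-10}.
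\]
The left side solves a linear parabolic equation with bounded coefficients. By \eqref{E:bsmall}, \eqref{E:vsmall}, and the local maximum principle, it is at most $C\sqrt\eta\,h$ at $(x,t_1)$. Since $u_{\zeta+rh}\le u_{\zeta_0+rh}+K\eta h$, the conclusion follows if $\eta_0$ is small.
\end{proof}

\section{The Lower Bound on the Speed}\label{S:lower}

We return to macroscopic variables. In the next statement, the negative phase is locally confined to a convex set with support function $H$. The quantity $H+H''$ is the radius of curvature. Where it is negative, the convex set has a corner that skips the corresponding directions.

\begin{prop}\label{P:lower}
Let $c,\beta_0,t_0>0$. Let $H$ be a $C^{1,1}$ function near $\theta_0$ such that
\[
c(H+H'')\le A\one_\cG-\beta_0\quad\text{a.e.},
\]
and let $x_1=H(\theta_0)e_{\theta_0}+H'(\theta_0)\xi_{\theta_0}$. Suppose that, for all $(\theta,x,t)$ near $(\theta_0,x_1,t_0)$ with $t\le t_0$,
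\[
x\cdot e_\theta>H(\theta)+c(t_0-t)\quad\Longrightarrow\quad x\in\Omega_t .
\]
Then $x_1\in\Omega_{t_0}$.
\end{prop}

\begin{proof}
\textbf{Step 1: A strict barrier.}
Take $c_1>c$ close to $c$ and $\beta_1>0$ small, and set
\[
f_1(\theta;x,t)=x\cdot e_\theta-H(\theta)-\beta_1(\theta-\theta_0)^2-c_1(t_0-t).
\]
Let $I=[\theta_0-\rho,\theta_0+\rho]$, $B=\overline B(x_1,\rho)$, and $Q=B\times[t_0-\rho,t_0]$. Primes denote derivatives in $\theta$. If $\rho$ is small, then
\[
-c_1f_1''\le A\one_\cG-\beta_0/2\quad\text{a.e.\ in }I\times Q .
\]
Moreover, $f_1(\theta;x,t)\ge0$ implies $(x,t)\in\Omega$, except possibly at $(\theta_0,x_1,t_0)$. This is immediate if $\theta\ne\theta_0$ or $t<t_0$. If $\theta=\theta_0$, $t=t_0$, and $x\ne x_1$, then either $x\cdot e_\theta-H(\theta)$ is positive at $\theta_0$, or it vanishes there and has nonzero derivative. So the hypothesis applies with some angle near $\theta_0$.

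Call a point of $I\times Q$ \emph{peripheral} if $|\theta-\theta_0|\ge\rho/2$, or if $(x,t)$ is within distance $r$ of the parabolic boundary of $Q$. By compactness, we can fix $r>0$ so that the points $(x,t)$ arising from peripheral points with $f_1\ge-3r$ lie in a compact subset of $\Omega$. At these points, $u^\ep\ge1-\ep^6$ for small $\ep$.

\textbf{Step 2: Choice of the directions.}
Let $I_+=I\cap\{A\one_\cG\ge\beta_0/3\}$ and $\gamma=c_1r/(\Lambda\rho)$. By Lusin's theorem, there are a $K$ and a compact set $E_0\subseteq I_+\cap\cG_K$ with $|I_+\setminus E_0|\le\gamma/3$ such that $A$ and $M$ are continuous on $E_0$, and $\sigma$ is twice differentiable at each of its points. For $\theta\in E_0$, let
\[
R(\theta)=c_1^{-1}\big(A(e_\theta)-\beta_0/4\big)\ge R_0:=\beta_0/(12c_1).
\]
Since $A/R\ge c_1(1+\beta_0/(4\Lambda))$, we can fix $\beta\in(0,\frac14)$ such that
\begin{equation}\label{E:beta}
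(1-3\beta)A/R-2C_K\beta\ge c_1\quad\text{on }E_0,
\end{equation}
with $C_K$ from Lemma \ref{L:stable}. Let $L$ and $\eta=\eta_0$ be given by Proposition \ref{P:local}. Define the scales
\[
N=(\eta/\ep)^{1/3},\qquad h=\eta/N=\ep N^2,\qquad J=\ep N .
\]

Choose $n$ so that the measure in Lemma \ref{L:tube} is at most $\gamma/6$. Choose $N_*$ so that
\[
E_1=\{\theta\in E_0\mid N_0(e_\theta,R(\theta),\eta,n)\le N_*\}
\]
has outer measure at least $|E_0|-\gamma/3$. Choose $S$ so that $2L^2R_0^{-1}K\exp(-(S-1)/K)\le\eta/2$. Let $\nu>0$ be a small number to be fixed in Step 3, and let $K_1$ be given by Proposition \ref{P:nearby}, applied with $S+1$.

Let $E$ be the set of directions in $E_1$ that are $(N,n)$- and $(N/K_1,n)$-nonresonant. It depends on $\ep$. We have $\overline E\subseteq E_0$ and $|I_+\setminus\overline E|\le\gamma$.

Let $f=f_1+q(\theta)$, where $q''=(\Lambda/c_1)\one_{I_+\setminus\overline E}$, $q(\theta_0)=r$, and $q'(\theta_0)=0$. Then $r\le q\le2r$ in $I$. With $\beta_2=\beta_0/(6c_1)$, we have
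\begin{equation}\label{E:fconvex}
-c_1f''\le A-\beta_0/2\ \text{ a.e.\ in }\overline E,\qquad f''\ge\beta_2\ \text{ a.e.\ in }I\setminus\overline E .
\end{equation}

Let $t^j=t_0-\rho+j\ep^2N^2$. For $\theta\in E_0$ and $\ell\in\R$, write
\[
u^{\theta,j}[\ell](x)=U_{e_\theta}\big(\ep^{-1}f(\theta;x,t^j)+\ell,\ \ep^{-1}x\big).
\]
For constant $\ell$, this is a rescaled leaf, and $u^{\theta,j+1}[0]=u^{\theta,j}[c_1h]$. By Step 1 and the exponential convergence of the waves to $-1$,
\begin{equation}\label{E:peripheral}
u^\ep(x,t)\ge u^{\theta,j}[1](x)-\ep^5/2\quad\text{if }(\theta,x,t)\text{ is peripheral and }t\ge t^j .
\end{equation}
We will prove by induction that, for small $\ep$ and all $j$ with $t^j\le t_0$,
\begin{equation}\label{E:induction}
u^\ep\ge u^{\theta,j}[0]-\ep^5\quad\text{in }B\times[t^j,t_0],\ \text{ for all }\theta\in\overline E .
\end{equation}
By Lemma \ref{L:classes}, it suffices to treat $\theta\in E$. By \eqref{E:peripheral}, we may assume that $|\theta-\theta_0|<\rho/2$. The case $j=0$ follows from \eqref{E:peripheral} and Lemma \ref{L:stable}. Assume \eqref{E:induction} for some $j$ with $t^{j+1}\le t_0$, fix such a $\theta$, and write $R=R(\theta)$.

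\textbf{Step 3: The neighboring leaves provide a parabola.}
Let $Y=J^{-1}f'(\theta;x,t^j)$ and $Y_1=\min\{|Y|,2L\}$. We claim that
\begin{equation}\label{E:parabola}
u^\ep\ge u^{\theta,j}\big[hY_1^2/(2R)\big]-\eta h\quad\text{in }B\times[t^j,t_0].
\end{equation}
If $|f(\theta;x,t^j)|\ge\ep S$, this follows from \eqref{E:induction} and the choice of $S$. Otherwise, suppose that $Y\ge0$; the other case is symmetric. Define
\[
F(p)=(\ep h)^{-1}\big(f(\theta+Jp;x,t^j)-f(\theta;x,t^j)\big).
\]
Since $\ep h=J^2$, we have $F(0)=0$, $F'(0)=Y$, and $F''=f''$. Let $p_1=Y_1/R\le2L/R_0$. By \eqref{E:fconvex} and the uniform continuity of $A$ on $E_0$, we have $F''\ge-R$ on $[0,p_1]$ for small $\ep$. Hence $F(p_1)\ge Y_1^2/(2R)$ and $F'(p_1)\ge0$.

Let $p_2\ge p_1$ be the first value for which $\theta'=\theta+Jp_2$ belongs to $\overline E\cup\partial I$. By \eqref{E:fconvex},
\[
F(p_2)\ge\frac{Y_1^2}{2R}+\frac{\beta_2}2(p_2-p_1)^2 .
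\]
If $\theta'\in\partial I$, then $f(\theta';x,t)\ge-\ep S$ for $t\ge t^j$. In this case $u^\ep(x,t)\ge1-\ep^6$ by Step 1, and \eqref{E:parabola} holds.

If $\theta'\in\overline E$, we use \eqref{E:induction} for $\theta'$. By Proposition \ref{P:nearby}, passing from $U_{e_{\theta'}}$ to $U_{e_\theta}$ shifts the first argument by at most $\nu(N^{-1}+NJp_2)=\nu h(\eta^{-1}+p_2)$. Fix $\nu$ so small that
\[
\nu\big(\eta^{-1}+2L/R_0+p\big)\le\frac\eta{2K}+\frac{\beta_2}2p^2\quad\text{for all }p\ge0 .
\]
Then $u^\ep\ge u^{\theta,j}[hY_1^2/(2R)-\eta h/(2K)]-\ep^5$ at $x$. Since $V\le K$, this gives \eqref{E:parabola}.

\textbf{Step 4: The inductive step.}
Let $x_*$ be the point at which $f(\theta;\cdot,t^j)$ and $f'(\theta;\cdot,t^j)$ both vanish, so that $Y=(x-x_*)\cdot\xi_\theta/(\ep N)$. Put $r_\theta=(1-3\beta)A(e_\theta)/R$. We claim that, at some time in $[t^j,t^j+(1-\beta)\ep^2N^2]$,
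\begin{equation}\label{E:advanced}
u^\ep\ge u^{\theta,j}[r_\theta h]-\beta h\quad\text{in }B .
\end{equation}

Outside $B(x_*,\ep LN)$, this holds at all times $t\ge t^j$. Indeed, either $|Y|\ge L-1$, and \eqref{E:parabola} applies because $(L-1)^2/2\ge\Lambda$; or $|f(\theta;x,t^j)|\ge\ep N$, and \eqref{E:induction} suffices.

Inside $B(x_*,\ep LN)$, there are two cases. If $B(x_*,2\ep LN)\subseteq B$, then \eqref{E:induction} and \eqref{E:parabola} are the hypotheses of Proposition \ref{P:local}, whose conclusion is \eqref{E:advanced}. If not, the points in question are within $3\ep LN<r$ of $\partial B$, and we use \eqref{E:peripheral}.

Now apply Lemma \ref{L:stable} with $q=\beta h$ and $\kappa=\ep^5/2$. The lateral boundary condition is \eqref{E:peripheral}. For $t\in[t^{j+1},t_0]$, the elapsed microscopic time is between $\beta N^2$ and $\rho\ep^{-2}$. Therefore
\[
u^\ep\ge u^{\theta,j}\big[r_\theta h-C_K(\beta h+\rho\ep^3)\big]-\ep^5\ge u^{\theta,j}[c_1h]-\ep^5,
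\]
by \eqref{E:beta}. This is \eqref{E:induction} for $j+1$.

\textbf{Step 5: Conclusion.}
Suppose that $x_1\notin\Omega_{t_0}$. By Step 1, $f(\cdot\,;x_1,t_0)<0$ on $\partial I$, while $f(\theta_0;x_1,t_0)=r$. This function is strictly convex off $\overline E$, so its maximum over $I$ is attained in $\overline E$ and is at least $r$. By \eqref{E:induction}, there is an $r'>0$, independent of $\ep$, such that $u^\ep\ge\frac12$ in $B(x_1,r')\times[t_0-r',t_0]$. Thus $B(x_1,r')\subseteq\Omega_t$ for all $t<t_0$ close to $t_0$. Corollary \ref{C:frozen} gives $x_1\in\Omega_{t_0}$, a contradiction.
\end{proof}

\section{The Sharp Interface Limit in the Plane}\label{S:limit}

It remains to combine the two bounds. The limit law has a measurable coefficient, so we cannot test it at a single direction. Instead we erode $\Omega$ by a small shrinking convex set. Radii of curvature add under Minkowski sums, so this set can absorb an $L^1$ error in the coefficient.

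\subsection{Proof of Theorem \ref{T:plane}}
By symmetry, it suffices to treat the positive phase. We may assume that $\mathcal E>0$; if $\mathcal E=0$, run the proof with any positive number in its place.

\textbf{Step 1: The eroded phase.}
By \eqref{E:mdelta}, \eqref{E:A}, and dominated convergence, there is an $m\in C(S^1)$ with $0<m<M$ such that $m^{-1}\Sigma-A\,d\theta$ has total mass at most $\mathcal E$. Let $\mu^1$ and $\mu^2$ be obtained by adding to each of the measures
\[
4(m^{-1}\Sigma-A_*\,d\theta)_+\qquad\text{and}\qquad2(A_*-A\one_\cG)_+\,d\theta
\]
its image under the antipodal map. Their masses are at most $16\mathcal E$ and $4\mathcal E$.

Put $v_0=\sqrt{\mathcal E/T}$. There are compact convex sets $\cK^1$ and $\cK^2$, symmetric about the origin, whose support functions satisfy $k_i+k_i''=\mu^i/v_0$. For $0\le t<T$, define
\[
\cK_t=\cK^1+\cK^2+v_0(2T-t)\overline B(0,1),\qquad\Omega'=\{(x,t)\mid x+\cK_t\subseteq\Omega_t\}.
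\]
The set $\Omega'$ is relatively open and contained in $\Omega$. A symmetric convex set has radius at most a quarter of its perimeter, so $\cK_t\subseteq\overline B(0,7\sqrt{\mathcal ET})$.

We will show that $\one_{\Omega'}$ is a viscosity supersolution of the equation in \eqref{E:levelset}. With $\omega_0=\omega(7\sqrt{\mathcal ET})$, we have $u_0\le\omega_0+\one_{\Omega'_0}$. The comparison principle \cite{GGIS} then gives $\phi\le\omega_0+\one_{\Omega'}$, which is the theorem.

Let a smooth function $\varphi$ touch $\one_{\Omega'}$ from below at $(x_0,t_0)$, with $0<t_0<T$. We may assume that $(x_0,t_0)\notin\Omega'$. Then $\varphi(x_0,t_0)=0$, and $\{\varphi>0\}\subseteq\Omega'$ near this point. Supposing that the supersolution inequality fails, we will obtain the contradiction
\begin{equation}\label{E:goal}
x_0+\cK_{t_0}\subseteq\Omega_{t_0}.
\end{equation}

\textbf{Step 2: Vanishing gradient.}
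If $D\varphi(x_0,t_0)=0$, then by the standard reduction \cite{BG,G} we may assume that $D^2\varphi=0$ and $\varphi_t<0$ there. Then $B(x_0,r)\subseteq\Omega'_{t_0-\tau}$ for small $r$ and some positive $\tau=o(r^2)$. Applying Corollary \ref{C:frozen} to the balls $B(x_0+y,r)$ with $y\in\cK_{t_0}$, we get \eqref{E:goal}.

From now on, $D\varphi(x_0,t_0)\ne0$. Write $e_0=e_{\theta_0}$ for its direction and $\xi_0=\xi_{\theta_0}$. With $y=(x-x_0)\cdot\xi_0$, the set $\{\varphi>0\}$ has the form
\[
(x-x_0)\cdot e_0>-\tfrac12\kappa_0y^2+c_0(t_0-t)+o(y^2+|t_0-t|).
\]
The failure of the supersolution inequality means that $c_0<A_*(e_0)\kappa_0$.

\textbf{Step 3: The case $c_0<v_0/2$.}
We can choose numbers $0<R<R_2$ and $-v_0/2<c<c_2<-c_0$ such that
\[
-1/R_2<\kappa_0,\qquad(c+v_0)R>A_*(e_0).
\]
If $\kappa_0\ge0$, take $R$ large. If $\kappa_0<0$, take $R$ close to $1/|\kappa_0|$ and $c$ close to $-c_0$.

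Let $F_1$ be a small solid ellipse with a vertex at $x_0$, where it has inner normal $e_0$ and radius of curvature $R$. Let $F_2$ be its dilation about $x_0$ by the factor $R_2/R$. For small $\tau>0$, the set $F_2-c_2\tau e_0$ lies in $\{\varphi(\cdot,t_0-\tau)>0\}$. Hence
\begin{equation}\label{E:inclusion}
F_2-c_2\tau e_0+\cK_{t_0-\tau}\subseteq\Omega_{t_0-\tau}.
\end{equation}

Write $h_F(\theta)=\max_{x\in F}(-x\cdot e_\theta)$. Let $\Phi=F_1+\cK_{t_0}$, which is a $C^1$ convex body. Let $x_1\in\partial\Phi$ have inner normal $e_0$. For small $\tau_*>0$, the point $x_*=x_1+\tau_*(c+v_0)e_0$ is interior to $\Phi$. Define
\[
v(\theta)=\frac{h_{\Phi-x_*}(\theta)}{\tau_*}=\frac{h_{\Phi-x_1}(\theta)}{\tau_*}+(c+v_0)\cos(\theta-\theta_0).
\]
Since $\Phi$ contains a disc tangent at $x_1$, the function $h_{\Phi-x_1}$ is positive except at $\theta_0$, where it vanishes. So, if $\tau_*$ is small, then $v\ge v_0/4$ and $v\,(h_{F_1}+h_{F_1}'')\ge A_*$ on all of $S^1$. It follows that
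\[
v\,(h_\Phi+h_\Phi'')\ge A_*\,d\theta+\tfrac14\mu^1\ge m^{-1}\Sigma .
\]
Thus Lemma \ref{L:homothetic} applies to $\Phi-x_*$, with the constant $\tau_*$.

The dilation of $\Phi$ about $x_*$ by the factor $\sqrt{1+2\tau/\tau_*}$ has support function at most $h_\Phi+\tau v$. It is contained in the set on the left of \eqref{E:inclusion} provided
\[
\tau\big(v(\theta)-c_2\cos(\theta-\theta_0)-v_0\big)\le h_{F_2}(\theta)-h_{F_1}(\theta)\quad\text{for all }\theta .
\]
This holds for small $\tau$. Indeed, the left side is negative near $\theta_0$, and the right side is non-negative and vanishes only at $\theta_0$. Lemma \ref{L:homothetic} now gives $\Phi\subseteq\Omega_{t_0}$. Since $x_0\in F_1$, this implies \eqref{E:goal}.

\textbf{Step 4: The case $c_0\ge v_0/2$.}
Now $\kappa_0>0$. Choose $R>1/\kappa_0$ and $c>c_0$ with $cR<A_*(e_0)$. Near $(x_0,t_0)$ and for $t\le t_0$, the set $\{\varphi>0\}$ contains the exterior of the disc with center $x_0-Re_0$ and radius $R+c(t_0-t)$. In particular, it contains the nearby points of each half-plane
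\begin{equation}\label{E:halfplane}
x\cdot e_\theta>(x_0-Re_0)\cdot e_\theta+R+c(t_0-t).
\end{equation}

Take any point $x_1=x_0+y^1+y^2$ of $x_0+\cK_{t_0}$, where $y^2\in\cK^2$ and $y^1\in\cK^1+v_0(2T-t_0)\overline B(0,1)$. Since $\mu^2$ has a bounded density, $k_2\in C^{1,1}$. The unique minimizer of $y\mapsto y\cdot e_\theta$ in $\cK^2$ is then $y(\theta)=-k_2e_\theta-k_2'\xi_\theta$.

If $y^2\ne y(\theta_0)$, then $x_0+\tau(y^2-y(\theta_0))\in\Omega'_{t_0}$ for small $\tau>0$. Since $y^2-\tau(y^2-y(\theta_0))\in\cK^2$, it follows that $x_1\in\Omega_{t_0}$.

If $y^2=y(\theta_0)$, translate \eqref{E:halfplane} by $y^1+y(\theta)\in\cK_t$. The implication required in Proposition \ref{P:lower} then holds with
\[
H(\theta)=(x_0-Re_0+y^1)\cdot e_\theta+R-k_2(\theta).
\]
We have $x_1=H(\theta_0)e_0+H'(\theta_0)\xi_0$. Since $c\ge v_0/2$, there is a $\beta_0>0$ such that, near $\theta_0$,
\[
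c(H+H'')\le cR-(A_*-A\one_\cG)_+\le A\one_\cG-\beta_0 .
\]
By Proposition \ref{P:lower}, $x_1\in\Omega_{t_0}$. This proves \eqref{E:goal} and completes the proof. \qed

\subsection{Proof of Corollary \ref{C:plane}}
Fix $T>0$ and let $\omega_j=\omega(7\sqrt{T\|A-A_j\|_{L^1}})$, which tends to zero. For $\ell\in[-1,1]$, apply Theorem \ref{T:plane} to the initial datum $(u_0-\ell)/2$. The corresponding solutions of \eqref{E:main} converge to $1$ where $\phi_j>\ell+\omega_j$, and to $-1$ where $\phi_i<\ell-\omega_i$. These two sets are therefore disjoint for $0<t<T$.

Since $\ell$ is arbitrary, $|\phi_j-\phi_i|\le\omega_j+\omega_i$. Thus $(\phi_j)$ converges uniformly on $\R^2\times[0,T]$, and interlacing two sequences shows that the limit $\phi$ does not depend on the choice. Every compact subset of $\{\pm\phi>0\}\cap\{0<t<T\}$ lies in $\{\pm\phi_j>\omega_j\}$ for large $j$. Theorem \ref{T:plane} gives the convergence of $u^\ep$ there. \qed

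\end{document}
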